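\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title{Symmetric Extremals and the Hausdorff--Young Constant\\ of the Dunkl Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dunkl transform of a finite reflection group is a contraction from $L^p$ to $L^q$, where $1<p<2$ and $q=p/(p-1)$. The Gaussian function shows that its norm is at least $(p^{1/p}q^{-1/q})^{n/2}$, where $n$ is the homogeneous dimension. Whether equality always holds is an open problem, and it is not settled here. Two partial results are proved, with no restriction on $p$ or on the nonnegative multiplicity function. The transform is a limit of compact operators of Mehler type. A local maximizer for one of these operators is shown to be the Gaussian whenever its modulus and the modulus of its image are monotone across each mirror. This reduces the problem to a symmetry property of the maximizers. For an irreducible group the norm on invariant functions is shown to be at most $(1+n(p-1)^{p/(2-p)})^{1/2-1/p}$. This gives a strengthened entropic uncertainty inequality.
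\end{abstract}

\noindent\textit{Key words:} Dunkl transform; Hausdorff--Young inequality; Mehler kernel

\noindent\textit{Mathematics Subject Classification:} 33C52; 42B10; 43A32

\section{Introduction}

The Dunkl transform $\F$ is a deformation of the Fourier transform on $\mathbb{R}^N$, determined by a root system $R$ and a multiplicity function $\kappa\geq0$. It is unitary on a weighted $L^2$-space and its kernel is bounded by $1$, so that its norm from $L^p$ to $L^q$ is at most $1$. Throughout the paper
\[
1<p<2,\qquad q=\frac{p}{p-1},\qquad B:=\big(p^{1/p}q^{-1/q}\big)^{1/2},\qquad n:=N+2\sum_{v\in R_+}\kappa(v).
\]
The Gaussian function gives the lower bound $B^n$. For $\kappa=0$ this is the exact norm, by the theorems of Babenko~\cite{Bab} (even $q$) and Beckner~\cite{Bec}, and Lieb~\cite{Lie} determined the maximizers. It is natural to expect the value $B^n$ for every $R$ and $\kappa$.

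Inequalities of Babenko type for the Hankel transform and for the groups $\mathbb{Z}_2^N$ were studied by Fitouhi~\cite{Fit} and Bouzeffour~\cite{Bou}. If $\kappa$ comes from a symmetric space then the transform of invariant functions is a restriction of a Euclidean Fourier transform, and Beckner's theorem applies. Sharp inequalities have recently been found for several noncommutative transforms \cite{QX,WY}. For general $R$ and $\kappa$ the best upper bound which we know in the literature is the interpolation bound $1$, see \cite{GIT,Joh}.

We do not determine the norm. We show that it equals $B^n$ if and only if certain compact approximations to $\F$ have maximizers with a monotonicity property (Theorem~\ref{rigid} and Corollary~\ref{equiv}). We also prove an unconditional bound for invariant functions, which is less than $1$ and tends to $0$ as $n\to\infty$ (Theorem~\ref{bound}).

Several of the methods have precedents. Babenko~\cite{Bab} introduced the approximation by compact Mehler operators and compared a maximizer with its translates; here the comparison is infinitesimal and uses Dunkl operators. Second variations summed over the coordinate directions were used by Frank and Lieb~\cite{FL}. Proposition~\ref{KW} is an identity of Kazdan--Warner type~\cite{KW}, and the monotonicity condition is the one produced by two-point rearrangement~\cite{BT}. Lemma~\ref{schatten} is a weighted form of the Kato--Seiler--Simon inequality \cite[Theorem~4.1]{Sim}. For locally compact groups a uniform improvement of the interpolation bound is due to Fournier~\cite{Fou}.

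Section~\ref{s2} sets up the approximating operators and their Euler--Lagrange equations. Section~\ref{s3} proves a substitute for the chain rule. The monotone maximizers are determined in Section~\ref{s4}, and the bound for the norm is derived in Section~\ref{s5}.

\section{General results}\label{s2}

Let $W$ be the group generated by the reflections $\sigma_v$, $v\in R$, and write $\sigma_vu(x):=u(x\sigma_v)$. The Dunkl operators are
\[
\D_ju:=\frac{\partial u}{\partial x_j}+\sum_{v\in R_+}\kappa(v)v_j\frac{u-\sigma_vu}{\langle x,v\rangle},\qquad \nabla_\kappa:=(\D_1,\dots,\D_N),\qquad \Delta_\kappa:=\sum_{j=1}^N\D_j^2 .
\]
Set
\[
dm:=c_\kappa\prod_{v\in R_+}|\langle x,v\rangle|^{2\kappa(v)}dx,\qquad d\mu:=e^{-|x|^2/2}dm,
\]
with $c_\kappa$ chosen to make $\mu$ a probability measure. The symbols $\|u\|_p$ and $(u,u'):=\int u\overline{u'}d\mu$ refer to $\mu$. Norms for $m$ are written in full.

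We use the following facts about the Dunkl kernel $E$, see \cite{dJ,DX,Ros99}. It satisfies $E(x,y)=E(y,x)=E(xw,yw)$ for $w\in W$, $E(cx,y)=E(x,cy)$ for $c\in\mathbb{C}$, and $\D_j^{(y)}E(x,y)=x_jE(x,y)$. For real $x$ the function $E(x,\cdot)$ is the Laplace transform of a probability measure supported in the ball of radius $|x|$. Thus $|\partial_y^\beta E(x,\ii y)|\leq|x|^{|\beta|}$ for real $x$, $y$. The transform
\[
\F u(y):=\int E(x,-\ii y)u(x)\,dm(x)
\]
is unitary on $L^2(m)$, preserves the Schwartz space and fixes $e^{-|x|^2/2}$.

For $a\geq0$ let $\Cc_a^k$ consist of the $C^k$-functions whose derivatives of order at most $k$ are each bounded by a polynomial times $e^{a|x|^2/2}$. By the mean value theorem $\D_j$ maps $\Cc_a^k$ into $\Cc_a^{k-1}$. If $u\in\Cc_a^1$, $u'\in\Cc_{a'}^1$ and $a+a'<1$ then the skew-symmetry of $\D_j$ for $m$ gives
\begin{equation}\label{parts}
(\D_ju,u')=(u,(x_j-\D_j)u').
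\end{equation}
If also $u\in\Cc_a^2$ then
\begin{equation}\label{dirichlet}
\sum_{j}(\D_ju,\D_ju')=\sum_j(\partial_ju,\partial_ju')+\sum_{v\in R_+}\frac{\kappa(v)}{2}\int\Big(1+\frac{|v|^2}{\langle x,v\rangle^2}\Big)(u-\sigma_vu)\overline{(u'-\sigma_vu')}\,d\mu .
\end{equation}
To see this apply \eqref{parts} and the formula
\[
\Delta_\kappa u=\Delta u+\sum_{v\in R_+}\kappa(v)\Big(\frac{2\langle\nabla u,v\rangle}{\langle x,v\rangle}-|v|^2\frac{u-\sigma_vu}{\langle x,v\rangle^2}\Big),
\]
integrate the differential terms by parts, and symmetrize the others under $\sigma_v$. Each term is integrable because $|\langle x,v\rangle|^{-1}$ is locally $m$-integrable when $\kappa(v)>0$.

Fix $r$ with $0<r<r_0:=\sqrt{p-1}$ and set
\[
\theta:=\frac{r^2}{1+r^2},\qquad\lambda:=\frac{r}{1+r^2}.
\]
The condition on $r$ is equivalent to $r^2(q-1)<1$, and also to $q\theta<1$. Define
\[
Tu(y)=T_ru(y):=(1+r^2)^{-n/2}\int e^{\theta(|x|^2+|y|^2)/2}E(x,\ii\lambda y)u(x)\,d\mu(x).
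\]
Then $T1=1$ and $T$ commutes with $W$. The kernel is symmetric, so $T^*\overline{u}=\overline{Tu}$. By H\"older's inequality $T$ maps $L^p(\mu)$ into $\Cc_\theta^\infty$. A weakly convergent sequence is mapped to a pointwise convergent one, dominated by a multiple of $e^{\theta|y|^2/2}\in L^q(\mu)$. Hence $T\colon L^p(\mu)\to L^q(\mu)$ is compact, and its norm is attained on each nonzero closed subspace.

The eigenfunction property of $E$, used in each variable, and \eqref{parts} show that
\begin{equation}\label{Tx}
(\D_j-\theta y_j)Tu=\ii\lambda T(x_ju),\qquad T\big((1-\theta)x_ju-\D_ju\big)=\ii\lambda y_jTu
\end{equation}
for $u\in\Cc^1_{(q-1)\theta}$. Eliminating $T(x_ju)$ we obtain
\begin{equation}\label{TD}\D_jTu=\ii r\,T\D_ju,\qquad \D_jT^*u=-\ii r\,T^*\D_ju .
\end{equation}

Set $c_r:=(1+r^2)^{-n/2}\lambda^{-n/q}$. Then $c_r\to B^{-n}$ as $r\to r_0$.

\begin{lemma}\label{limit}
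Suppose $\|T_ru\|_q\leq K_r\|u\|_p$ for all $u$, for each $r$ in a sequence tending to $r_0$. Then $\|\F U\|_{L^q(m)}\leq B^n(\liminf K_r)\|U\|_{L^p(m)}$ for all $U$. The same statement holds with $u$ and $U$ restricted to be $W$-invariant.
\end{lemma}

\begin{proof}
Let $U=ue^{-|x|^2/(2p)}$ and $\varepsilon=\frac12(\frac1q-\theta)$. Then $\|U\|_{L^p(m)}=\|u\|_p$ and
\begin{equation}\label{flat}
e^{-|y|^2/(2q)}T_ru(y)=(1+r^2)^{-n/2}e^{-\varepsilon|y|^2}\F\big(e^{-\varepsilon|x|^2}U\big)(-\lambda y).
\end{equation}
Fix a continuous $U$ of compact support. As $r\to r_0$ we have $\varepsilon\to0$, and Fatou's lemma shows that $\liminf\|T_ru\|_q\geq B^{-n}\|\F U\|_{L^q(m)}$. Such functions $U$ are dense.
\end{proof}

For a function $u$ write $u^\sharp:=|u|^{q-2}u$. Thus $\|u^\sharp\|_p=\|u\|_q^{q-1}$.

\begin{definition}
A \textit{critical pair} consists of functions $h$, $g$ with $\|h\|_q=\|g\|_q=1$ such that
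\begin{equation}\label{EL}
Th^\sharp=Cg,\qquad T^*g^\sharp=Ch
\end{equation}
for some $C>0$. The pair is \textit{stable} if $h^\sharp$ is a local maximizer of $\|Tu\|_q/\|u\|_p$ on $L^p(\mu)$.
\end{definition}

The relations \eqref{EL} are the Euler--Lagrange equations for this quotient, and $C$ is its value at $h^\sharp$. So every normalized local maximizer comes from a stable pair. A maximizer among the invariant functions also gives a critical pair, because $T$ and $u\mapsto u^\sharp$ commute with $W$. For each critical pair $h,g\in\Cc_\theta^\infty$ and $h^\sharp,g^\sharp\in\Cc^1_{(q-1)\theta}$. This justifies the uses of \eqref{parts}--\eqref{TD} below.

\begin{lemma}\label{swap}
If $(h,g)$ is a critical pair then so is $(\overline g,\overline h)$, with the same $C$. If the first pair is stable then so is the second.
\end{lemma}

\begin{proof}
The first claim follows by conjugating \eqref{EL}. Suppose $u$ is near $\overline g^{\,\sharp}$ in $L^p(\mu)$. Then $u':=(\overline{Tu})^\sharp$ is near $C^{q-1}h^\sharp$, so that $\|Tu'\|_q\leq C\|u'\|_p$. Hence
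\[
\|Tu\|_q\|u'\|_p=\int u'\,Tu\,d\mu=\int u\,Tu'\,d\mu\leq C\|u\|_p\|u'\|_p .\qedhere
\]
\end{proof}

\section{Functions of invariant modulus}\label{s3}

\begin{definition}
A continuous function $u$ is \textit{balanced} if $|\sigma_vu|=|u|$ for each root $v$ with $\kappa(v)>0$. It is \textit{monotone} if for each such root the function $\langle x,v\rangle(|u|-|\sigma_vu|)$ does not change sign on $\mathbb{R}^N$.
\end{definition}

Invariant functions are balanced, and so are functions which transform by a linear character of $W$. For $h\in\Cc_\theta^\infty$ set
\[
V(h):=\int|h|^{q-2}|\nabla_\kappa h|^2d\mu .
\]
When $\kappa=0$ the next inequality holds pointwise, by the chain rule.

\begin{proposition}\label{chain}
Suppose $h\in\Cc_\theta^\infty$ is balanced. Then $\nabla_\kappa h^\sharp=0$ on the zero set of $h$, and
\[
\int_{h\neq0}|h|^{2-q}|\nabla_\kappa h^\sharp|^2d\mu\leq(q-1)^2V(h).
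\]
If $V(h)=0$ then $h$ is constant.
\end{proposition}

\begin{proof}
At a zero of $h$ both $\nabla h^\sharp$ and the differences occurring in $\nabla_\kappa h^\sharp$ vanish. On the set $\{h\neq0\}$ define the vector fields
\[
a:=\nabla|h|,\qquad b:=\frac{\overline h}{|h|}\nabla_\kappa h .
\]
Let $[\cdot,\cdot]$ and $\|\cdot\|$ denote the inner product and the norm for the measure $|h|^{q-2}d\mu$. Thus $\|b\|^2=V(h)$. The factor $|h|^{q-2}$ is fixed by the reflections occurring in $\nabla_\kappa$, and so
\[
\nabla_\kappa h^\sharp=|h|^{q-3}h\,\big(b+(q-2)a\big).
\]
Apply \eqref{dirichlet} with $u=h$ and $u'=h^\sharp$. The difference terms are nonnegative, since $h^\sharp-\sigma_vh^\sharp=|h|^{q-2}(h-\sigma_vh)$. Taking real parts,
\begin{equation}\label{kato}
\RE[b,b+(q-2)a]\geq\|\nabla h\|^2+(q-2)\|a\|^2\geq(q-1)\|a\|^2 .
\end{equation}
By the Cauchy--Schwarz inequality $(\|b\|-\|a\|)(\|b\|+(q-1)\|a\|)\geq0$. Thus $\|a\|\leq\|b\|$ and $\|b+(q-2)a\|\leq(q-1)\|b\|$, which is the stated inequality.

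If $\|b\|=0$ then \eqref{kato} shows that $\nabla h=0$ wherever $h\neq0$. By continuity $h$ is constant.
\end{proof}

We turn to the centers of mass of a critical pair. Set
\[
e(h):=\int x|h|^qd\mu\in\mathbb{R}^N,
\]
and for $z,z'\in\mathbb{C}$ let
\[
S(z,z'):=\Big(1-\frac2q\Big)\big(|z|^q-|z'|^q\big)-\big(|z|^{q-2}-|z'|^{q-2}\big)\RE\big(z\overline{z'}\big).
\]

\begin{lemma}\label{sign}
The number $S(z,z')$ has the same sign as $|z|-|z'|$.
\end{lemma}

\begin{proof}
The function $S$ is antisymmetric, and the claim is clear if $|z|=|z'|$ or $zz'=0$. Suppose $|z|=\rho e^t$ and $|z'|=\rho e^{-t}$ with $\rho,t>0$. Then
\[
S(z,z')\geq2(q-2)\rho^q\Big(\frac{\sinh qt}{q}-\frac{\sinh(q-2)t}{q-2}\Big)>0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{KW}
Suppose $(h,g)$ is a critical pair. Then
\begin{gather}
\int\overline h\,\nabla_\kappa h^\sharp\,d\mu=\frac{e(h)-\ii r\,e(g)}{1+r^2},\label{mean}\\
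\Big(\frac1q-\theta\Big)e(h)+\sum_{v\in R_+}\kappa(v)I_v\,v=0,\qquad I_v:=\frac12\int\frac{S(h,\sigma_vh)}{\langle x,v\rangle}d\mu .\label{KWid}
\end{gather}
\end{proposition}

\begin{proof}
Let $\alpha_j:=(\D_jh^\sharp,h)$ and $\beta_j:=(h^\sharp,\D_jh)$. By \eqref{parts} $\alpha+\beta=e(h)$. From \eqref{TD} and \eqref{EL} we find $(\D_jg,g^\sharp)=\ii r\alpha_j$ and $\beta_j=\ii r(g,\D_jg^\sharp)$. A second use of \eqref{parts} gives $\ii r\alpha+(\ii r)^{-1}\beta=e(g)$. Solving these two equations proves \eqref{mean} and shows $\RE\beta=\theta e(h)$.

On the other hand
\[
\RE\big(\overline{h^\sharp}\,\nabla_\kappa h\big)=\frac1q\nabla_\kappa|h|^q+\sum_{v\in R_+}\frac{\kappa(v)\,v}{\langle x,v\rangle}\Big(\Big(1-\frac1q\Big)|h|^q+\frac1q|\sigma_vh|^q-|h|^{q-2}\RE\big(\overline h\,\sigma_vh\big)\Big).
\]
Integrate against $\mu$. The left side gives $\RE\beta$, and the first term on the right gives $e(h)/q$, by \eqref{parts}. In the term indexed by $v$, average the integrand with its image under $\sigma_v$; the result is $\kappa(v)I_vv$.
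\end{proof}

\begin{corollary}\label{bal}
If $(h,g)$ is a critical pair and $h$ is monotone then $h$ is balanced and $e(h)=0$.
\end{corollary}

\begin{proof}
For each root
\[
\langle e(h),v\rangle=\frac12\int\langle x,v\rangle\big(|h|^q-|\sigma_vh|^q\big)d\mu .
\]
Suppose $\kappa(v)>0$. By monotonicity and Lemma~\ref{sign} the product $I_v\langle e(h),v\rangle$ is nonnegative, and it is zero only if $|\sigma_vh|=|h|$. Take the inner product of \eqref{KWid} with $e(h)$. Since $\theta<1/q$ all the terms are nonnegative, and so each of them vanishes.
\end{proof}

\section{The extremal functions}\label{s4}

\begin{lemma}\label{second}
Suppose $(h,g)$ is a stable pair. Let $u\in L^p(\mu)$ vanish on the zero set of $h$ and satisfy $(u,h)=0$. Then
\[
\frac{q}{C^2}\int|g|^{q-2}|Tu|^2d\mu\leq p\int_{h\neq0}|h|^{2-q}|u|^2d\mu .
\]
\end{lemma}

\begin{proof}
Denote the integral on the right by $P$, and assume it is finite. Note $|h^\sharp|^{p-2}=|h|^{2-q}$. For $\zeta\in\mathbb{C}$ we have
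\[
0\leq|1+\zeta|^p-1-p\RE\zeta\leq\frac p2|\zeta|^2 .
\]
The quadratic term in the Taylor expansion of the middle expression is $\frac p2|\zeta|^2+\frac{p(p-2)}2(\RE\zeta)^2$. Use this with $\zeta=tu/h^\sharp$ and with $\zeta=\ii tu/h^\sharp$, for real $t$. The linear terms integrate to zero, and dominated convergence gives
\[
\log\|h^\sharp+tu\|_p+\log\|h^\sharp+\ii tu\|_p=\frac p2Pt^2+o(t^2).
\]
Set $u':=Tu/C$. Then $(u',g^\sharp)=(u,h)=0$. Since $q>2$ the $q$-th power of the $L^q$-norm is twice differentiable, and the same calculation shows
\[
\log\|g+tu'\|_q+\log\|g+\ii tu'\|_q=\frac q2t^2\int|g|^{q-2}|u'|^2d\mu+o(t^2).
\]
By stability the second sum does not exceed the first when $t$ is small.
\end{proof}

\begin{theorem}\label{rigid}
Let $R$ be any root system, $\kappa\geq0$, $1<p<2$ and $0<r<\sqrt{p-1}$. Suppose $f$ is a local maximizer of $\|T_ru\|_q/\|u\|_p$ on $L^p(\mu)$, and both $f$ and $T_rf$ are monotone. Then $f$ is constant. In particular every $W$-invariant local maximizer is constant.
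\end{theorem}

\begin{proof}
Normalize $f$ and write $f=h^\sharp$, where $(h,g)$ is a stable pair. Both $h$ and $g$ are monotone. By Corollary~\ref{bal} and Lemma~\ref{swap} they are balanced and $e(h)=e(g)=0$. Thus \eqref{mean} shows $(\D_jf,h)=0$ for each $j$.

Apply Lemma~\ref{second} to $u=\D_jf$. By \eqref{TD} $Tu=C(\ii r)^{-1}\D_jg$. Summing over $j$ and using Proposition~\ref{chain} we obtain $qr^{-2}V(g)\leq p(q-1)^2V(h)$, that is,
\[
V(g)\leq r^2(q-1)V(h).
\]
The same argument applies to the stable pair $(\overline g,\overline h)$, and gives $V(h)\leq r^2(q-1)V(g)$. Because $r^2(q-1)<1$ and both quantities are finite, $V(h)=0$. Hence $h$ is constant.
\end{proof}

Under the correspondence \eqref{flat} a constant $f$ corresponds to a Gaussian function $U$.

\begin{corollary}\label{equiv}
The following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$1.$] The norm of $\F\colon L^p(m)\to L^q(m)$ equals $B^n$.
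\item[$2.$] For a sequence of values of $r$ tending to $r_0$, the norm of $T_r$ is attained at an invariant function.
\item[$3.$] For such a sequence, the norm of $T_r$ is attained at a function $f$ with $f$ and $T_rf$ monotone.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly 2 implies 3. If 3 holds then $\|T_r\|=1$ along the sequence, by Theorem~\ref{rigid}, and 1 follows from Lemma~\ref{limit}.

Suppose 1 holds. Formula \eqref{flat} with $\varepsilon=0$ defines a contraction $T_{r_0}$. By the Mehler formula for the generalized Hermite polynomials~\cite{Ros98}, $T_r$ multiplies $e^{-\Delta_\kappa/2}P$ by $(\ii r)^k$ when $P$ is a homogeneous polynomial of degree $k$. By the same formula, the operator with multipliers $(r/r_0)^k$ has a positive symmetric kernel. It fixes $1$, and thus is a contraction of $L^p(\mu)$. Therefore $\|T_r\|\leq\|T_{r_0}\|\leq1$, and the norm is attained at $f=1$.
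\end{proof}

For $\kappa=0$ every function is monotone, and the corollary recovers Beckner's theorem. Stability cannot be dropped from Theorem~\ref{rigid}: maximizing over the functions which transform by the determinant character of a nontrivial group $W$ produces a nonconstant balanced critical pair.

\section{A bound for the norm}\label{s5}

In this section $W$ is nontrivial and acts irreducibly on $\mathbb{R}^N$. Set
\[
s:=\frac{2q}{q-2},\qquad\text{so that}\qquad\frac1s=\frac1p-\frac12,\qquad\frac s2=\frac p{2-p}.
\]
Let $J(x,y):=\frac1{\#W}\sum_{w\in W}E(xw,y)$. This function is invariant in each variable.

\begin{lemma}\label{bessel}
For real $x\neq0$ and real $y$
\[
|J(x,\ii y)|^2+\frac n{|x|^2}\big|\nabla_y\big(J(x,\ii y)\big)\big|^2\leq1 .
\]
\end{lemma}

\begin{proof}
There is an invariant probability measure $\nu_x$ of compact support such that $J(x,y)=\int e^{\langle\xi,y\rangle}d\nu_x(\xi)$. By irreducibility $\nu_x$ has mean zero and its covariance matrix is a scalar $c$. Evaluate the equation $\Delta_\kappa^{(y)}J=|x|^2J$ at $y=0$. Since $\Delta_\kappa|y|^2=2n$ this shows $cn=|x|^2$. So the functions $1$ and $\sqrt n\,\xi_j/|x|$ $(1\leq j\leq N)$ are orthonormal in $L^2(\nu_x)$. The claim is Bessel's inequality for $e^{\ii\langle\xi,y\rangle}$.
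\end{proof}

Define a scalar-valued and a vector-valued operator on the invariant functions in $L^2(m)$:
\[
\F_0\phi(y):=\int E(x,\ii\lambda y)\phi(x)\,dm(x),\qquad \F_1\phi(y):=\int E(x,\ii\lambda y)\frac x{|x|}\phi(x)\,dm(x).
\]
Both have norm $\lambda^{-n/2}$. Their kernels may be averaged over $W$ in the variable $x$. The averages are $J(x,\ii\lambda y)$ and $(\ii\lambda|x|)^{-1}\nabla_y(J(x,\ii\lambda y))$, because $\nabla_\kappa=\nabla$ on invariant functions. Let $\|\cdot\|_{S_s}$ denote the Schatten norm.

\begin{lemma}\label{schatten}
Suppose $a,b\in L^s(m)$ are nonnegative and invariant. Then
\[
\|a\F_0b\|_{S_s}^s+n\|a\F_1b\|_{S_s}^s\leq\Big(\lambda^{-n/q}\|a\|_{L^s(m)}\|b\|_{L^s(m)}\Big)^s .
\]
\end{lemma}

\begin{proof}
Consider the bilinear map $(a,b)\mapsto(a\F_0b,a\F_1b)$. For $2\leq t<\infty$ give pairs of operators the norm $(\|A_0\|_{S_t}^t+n\|A_1\|_{S_t}^t)^{1/t}$, and for $t=\infty$ use the larger of the two operator norms. These spaces form a complex interpolation scale. On $L^2(m)\times L^2(m)$ the map has norm at most $1$, by Lemma~\ref{bessel} and the formula for the Hilbert--Schmidt norm. On $L^\infty\times L^\infty$ it has norm at most $\lambda^{-n/2}$. Now interpolate, noting $1-2/s=2/q$.
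\end{proof}

Set $M(h):=\int|x|^2|h|^qd\mu$.

\begin{proposition}\label{ladder}
Suppose $(h,g)$ is a critical pair of invariant functions with $M(g)\leq M(h)$. Then
\[
\sum_{j=1}^N\int|g|^{q-2}|T(x_jh^\sharp)|^2d\mu\geq C^2r^2M(h).
\]
\end{proposition}

\begin{proof}
Let $Z:=\int|g|^{q-2}|\nabla g-\theta yg|^2d\mu$. By \eqref{Tx} the left side equals $C^2\lambda^{-2}Z$. From \eqref{EL}, two applications of \eqref{Tx}, and \eqref{parts} we obtain
\begin{align*}
\lambda^2M(h)&=\frac{\lambda^2}C\big(T(|x|^2h^\sharp),g^\sharp\big)=-\sum_j\big((\D_j-\theta y_j)^2g,g^\sharp\big)\\
&=\sum_j\big((\partial_j-\theta y_j)g,(\partial_j-(1-\theta)y_j)g^\sharp\big).
\end{align*}
Where $g\neq0$ write $\nabla g/g-\theta y=\xi+\ii\eta$, with real vectors $\xi$, $\eta$. Then
\[
\nabla g^\sharp-(1-\theta)yg^\sharp=\big((q-1)\xi+\ii\eta-(1-q\theta)y\big)g^\sharp .
\]
The left side vanishes where $g=0$. By the Cauchy--Schwarz inequality and the hypothesis,
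\[
\lambda^2M(h)\leq(q-1)Z+(1-q\theta)\sqrt{Z\,M(h)} .
\]
So $t:=\lambda^{-1}\sqrt{Z/M(h)}$ satisfies $1\leq(q-1)t^2+(1-q\theta)t/\lambda$. The right side is increasing in $t\geq0$ and equals $1$ at $t=r$. Thus $t\geq r$.
\end{proof}

\begin{theorem}\label{bound}
Suppose $W$ is irreducible, $\kappa\geq0$ and $1<p<2$. Then each invariant $U\in L^p(m)$ satisfies
\[
\|\F U\|_{L^q(m)}\leq\Big(1+n(p-1)^{p/(2-p)}\Big)^{\frac12-\frac1p}\|U\|_{L^p(m)} .
\]
\end{theorem}

\begin{proof}
Let $C$ be the norm of $T_r$ on invariant functions, and let $(h,g)$ be a corresponding critical pair. By Lemma~\ref{swap} we may assume $M(g)\leq M(h)$. Set
\[
a:=|g|^{(q-2)/2}e^{(2\theta-1)|y|^2/4},\qquad b:=|h|^{(q-2)/2}e^{(2\theta-1)|x|^2/4},\qquad \phi:=|h|^{(q-2)/2}h\,e^{-|x|^2/4}.
\]
Since $s(1-2\theta)\geq2$, the functions $a$ and $b$ have norm at most $1$ in $L^s(m)$. In $L^2(m)$ we have $\|\phi\|^2=1$ and $\||x|\phi\|^2=M(h)$. Furthermore $b\phi=h^\sharp e^{(\theta-1)|x|^2/2}$, so that
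\begin{align*}
a\F_0(b\phi)&=(1+r^2)^{n/2}|g|^{(q-2)/2}e^{-|y|^2/4}\,Th^\sharp,\\
a\F_1(b|x|\phi)&=(1+r^2)^{n/2}|g|^{(q-2)/2}e^{-|y|^2/4}\,T(xh^\sharp).
\end{align*}
By \eqref{EL} and Proposition~\ref{ladder}, the operator norms of $a\F_0b$ and $a\F_1b$ are at least $(1+r^2)^{n/2}C$ and $(1+r^2)^{n/2}Cr$, respectively. The Schatten norm dominates the operator norm. Hence Lemma~\ref{schatten} gives
\[
C\leq c_r(1+nr^s)^{-1/s}.
\]
Let $r\to r_0$ and apply Lemma~\ref{limit}. Here $c_r\to B^{-n}$ and $r_0^s=(p-1)^{p/(2-p)}$.
\end{proof}

For a reducible group, Minkowski's integral inequality shows that the product of the constants for the factors is an upper bound. For $\|U\|_{L^2(m)}=1$ define the entropy $H(U):=-\int|U|^2\log|U|^2dm$.

\begin{corollary}
Suppose $W$ is irreducible and $U$ is an invariant Schwartz function with $\|U\|_{L^2(m)}=1$. Then
\[
H(U)+H(\F U)\geq\log\big(1+ne^{-2}\big).
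\]
\end{corollary}

\begin{proof}
Take logarithms in Theorem~\ref{bound}, divide by $\frac1p-\frac12$ and let $p\to2$. The derivative of $\log\|U\|_{L^p(m)}$ with respect to $1/p$ at $p=2$ is $H(U)$, and $(p-1)^{p/(2-p)}\to e^{-2}$.
\end{proof}

The interpolation bound $1$ gives only $H(U)+H(\F U)\geq0$.

\section{Closing remarks}\label{s6}

The bound in Theorem~\ref{bound} decays like a power of $n$, whereas the expected value $B^n$ decays exponentially. The proof uses only the first-order terms in Bessel's inequality, and we do not know suitable analogues of $\F_1$ of higher order.

By Corollary~\ref{equiv} the sharp inequality would follow from the monotonicity of the maximizers of $T_r$. Monotonicity is usually proved by two-point rearrangement, which requires a positive kernel, and the kernel of $T_r$ oscillates. One cannot avoid the difficulty by maximizing over invariant functions only, because the variations $\D_jf$ used in Theorem~\ref{rigid} are not invariant. That theorem does show that if the norm of $T_r$ exceeds $1$, then it is strictly larger than the norm on invariant functions.

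\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{Bab} Babenko K.I., An inequality in the theory of Fourier integrals, \textit{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{25} (1961), 531--542.

\bibitem{BT} Baernstein A., Taylor B.A., Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space, \textit{Duke Math. J.} \textbf{43} (1976), 245--268.

\bibitem{Bec} Beckner W., Inequalities in Fourier analysis, \textit{Ann. of Math.} \textbf{102} (1975), 159--182.

\bibitem{Bou} Bouzeffour F., On the norm of the $L^p$-Dunkl transform, \textit{Appl. Anal.} \textbf{94} (2015), 761--779.

\bibitem{dJ} de Jeu M.F.E., The Dunkl transform, \textit{Invent. Math.} \textbf{113} (1993), 147--162.

\bibitem{DX} Dunkl C.F., Xu Y., Orthogonal polynomials of several variables, Cambridge University Press, Cambridge, 2001.

\bibitem{Fit} Fitouhi A., In\'egalit\'e de Babenko et in\'egalit\'e logarithmique de Sobolev pour l'op\'erateur de Bessel, \textit{C.~R. Acad. Sci. Paris S\'er.~I Math.} \textbf{305} (1987), 877--880.

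\bibitem{Fou} Fournier J.J.F., Sharpness in Young's inequality for convolution, \textit{Pacific J. Math.} \textbf{72} (1977), 383--397.

\bibitem{FL} Frank R.L., Lieb E.H., Sharp constants in several inequalities on the Heisenberg group, \textit{Ann. of Math.} \textbf{176} (2012), 349--381.

\bibitem{GIT} Gorbachev D.V., Ivanov V.I., Tikhonov S.Yu., Sharp approximation theorems and Fourier inequalities in the Dunkl setting, arXiv:1912.03743.

\bibitem{Joh} Johansen T.R., Weighted inequalities and uncertainty principles for the $(k,a)$-generalized Fourier transform, arXiv:1502.04958.

\bibitem{KW} Kazdan J.L., Warner F.W., Curvature functions for compact 2-manifolds, \textit{Ann. of Math.} \textbf{99} (1974), 14--47.

\bibitem{Lie} Lieb E.H., Gaussian kernels have only Gaussian maximizers, \textit{Invent. Math.} \textbf{102} (1990), 179--208.

\bibitem{QX} Qiu H., Xiong X., Noncommutative sharp Hausdorff--Young inequality, arXiv:2609.10424.

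\bibitem{Ros98} R\"osler M., Generalized Hermite polynomials and the heat equation for Dunkl operators, \textit{Comm. Math. Phys.} \textbf{192} (1998), 519--542.

\bibitem{Ros99} R\"osler M., Positivity of Dunkl's intertwining operator, \textit{Duke Math. J.} \textbf{98} (1999), 445--463.

\bibitem{Sim} Simon B., Trace ideals and their applications, 2nd ed., Amer. Math. Soc., Providence, RI, 2005.

\bibitem{WY} Wu J., Yang F., Sharp Hausdorff--Young inequalities for solvable and semisimple Lie groups, arXiv:2611.02597.

\end{thebibliography}
\end{document}
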